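\documentclass[12pt,onecolumn,tightenlines,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\def\eps{\epsilon}
\def\eqn#1{eq.~\eqref{#1}}
\def\sect#1{Sect.~\ref{#1}}
\def\Fld{\mathbb{F}}
\def\Test{\mathcal{T}}
\def\Lat{\mathcal{L}}
\def\Alg{\mathcal{A}}
\def\Mod{\mathcal{N}}
\def\Bas{\mathcal{B}}
\def\Op{\mathcal{P}}
\def\avg#1{\langle #1\rangle}
\def\Claim#1{\medskip\noindent{\bf Claim #1}\ }
\def\Proof{\medskip\noindent{\bf Proof}\ }

\begin{document}

\title{Universal Singularity-Free Bases of Feynman Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing constructions of singularity-free bases remove poles in the
dimensional regulator $\eps$ from the reduction coefficients of a
given finite list of Feynman integrals. The poles can return when the
list is enlarged. We prove that every family, at any loop order and
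for any masses, has a basis in which all of its infinitely many
integrals reduce without poles. The basis can be chosen inside an
explicit finite test set, which depends only on the numbers of loops
and of independent external momenta. The same set determines the worst
pole in any other basis. For two-loop four-point families, it consists
of the integrals whose positive indices sum to at most eleven and
whose numerator rank exceeds the number of dots by at most five. We
also give an optimal algorithm for including finite integrals: for
every $m$, it finds a basis containing $m$ of them with the lowest
possible pole order. Finally, we show that a pole-free basis for the
full massless $L$-loop sunrise family requires $L-1$ dots, so that
doubled propagators cannot be avoided in general.
\end{abstract}

\maketitle

\section{Introduction}

A loop amplitude is a linear combination of many Feynman integrals,
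few of which are independent. Integration-by-parts (IBP)
identities~\cite{IBP}, usually solved with Laporta's
algorithm~\cite{Laporta}, express them in terms of a finite basis. One
can choose this basis to simplify differential equations~\cite{Henn},
to contain finite integrals~\cite{QuasiFinite,GKNT}, or to keep the
reduction coefficients regular in four dimensions. With the last
choice, no basis integral is needed beyond the order in
$\eps=(4-D)/2$ to which the amplitude itself is wanted.

Bases of this last kind were introduced by Chetyrkin, Faisst, Sturm,
and Tentyukov~\cite{CFST}, who called them $\eps$-finite. They
constructed one by exchanging masters against the integrals that occur
in a given calculation. They put forward the hypothesis that their
basis of four-loop tadpoles is universal, meaning that it stays
$\eps$-finite when further integrals are added, and tested it on
additional integrals. De~Angelis, Kosower, Ma, Wu, and Zhang
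(DKMWZ)~\cite{DKMWZ} gave two algorithms that obtain such
\textit{singularity-free} bases directly from a finite system of IBP
relations. They also asked for a general criterion for weighing freedom
from poles against the inclusion of finite integrals. In both articles
the guarantee extends only to the integrals supplied as input. Neither
shows that a single basis can serve a whole family, or says how large
the input must be to find it.

The general theorems on IBP reduction do not settle these points. The
number of masters is finite~\cite{SmirnovPetukhov} and can be counted
geometrically~\cite{LeePomeransky,BBKP}, but these results allow
division by $\eps$, and they give no explicit bound on the indices of
the masters. Other work has found bases in which $D$ separates from
the kinematics in denominators~\cite{GoodBases}, and Wang and Yang
have recently related the $D$-dependent factors to Newton
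polytopes~\cite{WangYang}. Filtrations inspired by Hodge theory have
been used to control the $\eps$ dependence of differential
equations~\cite{Bree}. To our knowledge, none of this work bounds the
order of the pole at $\eps=0$ uniformly over an arbitrary family.

In this article we prove that a universal singularity-free basis
always exists, and we say where to find it. Every integral reduces,
without any division by $\eps$, to the explicit finite set
in \eqn{TestSet}. Running either DKMWZ algorithm on this set therefore
gives a basis that is singularity-free for all propagator powers and
all numerators. As a by-product, we obtain an explicit form of the
finiteness theorem of ref.~\cite{SmirnovPetukhov}: the masters of any
family can be chosen with dots and numerator rank bounded by a
quadratic function of the loop order. We then answer the question of
DKMWZ by determining the exact cost, in pole order, of including any
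number of finite integrals.

The proof uses the Baikov representation~\cite{Baikov} and two
published theorems on Bernstein--Sato polynomials, which we state
where they are needed. Bounding the pole order of differential forms
on the complement of a hypersurface, by Hodge theory or by such
polynomials, is a classical idea~\cite{DeligneDimca,OakuTakayama}. The
work here lies in making it apply to the momentum-space identities
without dividing by $\eps$, and in turning it into bounds on ordinary
indices.

Section~\ref{ObstaclesSection} shows what can go wrong in passing from
a finite list to a whole family. We state our results and algorithms
in \sect{ResultsSection}, apply them to sunrise and double-box
integrals in \sect{ExamplesSection}, and conclude in
\sect{ConclusionsSection}. The first three appendices prove the main
result. The last two treat the algorithm for finite integrals and the
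sunrise family.

\section{Singular Coefficients in Infinite Families}
\label{ObstaclesSection}

Consider $L$ loop momenta $\ell_i$ and $E$ independent external
momenta $k_\alpha$ with nonvanishing Gram determinant. There are
$N=LE+L(L+1)/2$ scalar products involving loop momenta. A
\textit{family} is specified by $N$ independent affine-linear
functions $z_a$ of these scalar products, and consists of the integrals
\begin{equation}
I_\nu=\int\prod_{i=1}^L d^D\ell_i\,
\frac{1}{z_1^{\nu_1}\cdots z_N^{\nu_N}}\,,\qquad D=4-2\eps\,.
\end{equation}
The first $P$ of the $z_a$ are denominators, whose indices are
arbitrary integers. The others are irreducible scalar products (ISPs),
with $\nu_a\le0$. Linearly dependent denominators are first separated
by partial fractions, as usual. We denote the number of lines, the
number of dots, and the numerator rank by
\begin{equation}
r=\sum_{\nu_a>0}1\,,\qquad
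d=\sum_{\nu_a>0}(\nu_a-1)\,,\qquad
\rho=-\sum_{\nu_a<0}\nu_a\,.
\end{equation}

Let $\Fld$ be the field generated by the invariants, the masses, and
the other coefficients in the $z_a$. These may be symbols or numbers,
and need not be generic. Following ref.~\cite{DKMWZ}, we use the local
ring
\begin{equation}
R=\Fld[\eps]_{\langle\eps\rangle}
\end{equation}
of rational functions with no pole at $\eps=0$. Its units are the
elements that do not vanish there.

The IBP identities set to zero the integrals of
$\partial/\partial\ell_i\cdot(q\,z^{-\nu})$, where $q$ is a loop or
external momentum. When speaking of a basis, we allow any further
linear relations over $\Fld(\eps)$ to be imposed, for example
symmetries. The \textit{depth} of a basis is the highest order of a
pole at $\eps=0$ among the reduction coefficients of all the $I_\nu$.
A priori it may be infinite. We call a basis \textit{universal} if
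there are no poles, so that its depth is zero.

There are two obstacles to finding a universal basis. The first is
that even a very large input list can mislead. In the massless
two-loop sunrise family, every integral without dots is a nonsingular
multiple of $I_{1,1,1}$, whatever its numerator (see
\sect{SunriseSection}). Yet in Euclidean kinematics,
\begin{equation}
I_{2,1,1}=\frac{(1-2\eps)(2-3\eps)}{\eps\,k^2}\,I_{1,1,1}\,.
\end{equation}

The second is that existence does not follow from linear algebra.
The integrals $A_m=\int_0^\infty dx\,x^m e^{-\eps x}$ obey IBP
identities linear in $\eps$, with a single master,
\begin{equation}
m\,A_{m-1}=\eps\,A_m\quad(m\ge1)\,,\qquad
A_m=\frac{m!}{\eps^m}\,A_0\,.
\label{Toy}
\end{equation}
Every finite list of them has a singularity-free basis, namely its
member with the largest $m$. For the whole family, every basis has
infinite depth. Moreover, the identities at $\eps=0$ set all the $A_m$
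to zero, so a reduction at $\eps=0$ need not extend to nonzero $\eps$.
We must show that Feynman integrals never behave in this way.

\section{Obtaining a Universal Singularity-Free Basis}
\label{ResultsSection}

\subsection{Reduction to a Finite Test Set}

Define the integers
\begin{equation}
e=\max(E,3)\,,\qquad n=Le+\tfrac12L(L+1)\,,\qquad J=L+e-3\,.
\label{Parameters}
\end{equation}
For $E\ge3$, $n$ is just the number of indices. The \textit{test set}
of a family is the finite set
\begin{equation}
\Test=\Bigl\{I_\nu\ :\quad
r+d\le n+\bigl\lceil\tfrac12JL\bigr\rceil\,,\quad
\rho\le d+\bigl\lceil\tfrac32JL\bigr\rceil-1\Bigr\}\,.
\label{TestSet}
\end{equation}
The bounds do not depend on the graph, the masses, or the kinematic
point. Table~\ref{BoundsTable} lists some values. Our main result is
the following.

\begin{table}[t]
\begin{tabular}{ccccc}
\hline\hline
\ Loops\ &\ $E$\ &\quad$n$\quad&\ Bound on $r+d$\ &\ Bound on $\rho-d$\ \\
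\hline
1&$\le3$&4&5&1\\
2&$\le3$&9&11&5\\
2&4&11&14&8\\
3&$\le3$&15&20&13\\
3&4&18&24&17\\
\hline\hline
\end{tabular}
\caption{The bounds defining the test set. The rows with $E=4$ cover
five or more legs with four-dimensional external momenta.}
\label{BoundsTable}
\end{table}

\Claim{1} In any family:
\begin{enumerate}
\item[(a)] If the IBP identities at $\eps=0$ reduce every integral to
some set of integrals, then the exact IBP identities reduce every
integral to the same set, with coefficients in $R$.
\item[(b)] The IBP identities at $\eps=0$ reduce every integral to
$\Test$.
\end{enumerate}
Hence every integral in the family is a linear combination of the
integrals in $\Test$ with coefficients finite at $\eps=0$.
\medskip

The proof has three steps. In Appendix~\ref{BaikovAppendix} we show
that the momentum-space identities are equivalent over $R$ to the
vanishing of total derivatives in Baikov variables, even when inverse
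powers of the Gram determinant are allowed. In
Appendix~\ref{LiftingAppendix} we deduce that some finite set of
integrals generates the family over $R$. This excludes the behavior in
\eqn{Toy} and gives part~(a), but it gives no bound. The bound comes
from Appendix~\ref{BoundAppendix}, where we prove part~(b) one cut at
a time.

Let $\Lat$ be the set of all $R$-linear combinations of the $I_\nu$,
with all relations imposed. Claim~1 says that $\Test$ generates
$\Lat$, which has the following consequences.

\Claim{2} Every family has a universal basis contained in $\Test$.
For any basis, the highest pole in the coefficient of each basis
integral already occurs in the reduction of a member of $\Test$. In
particular, every basis has finite depth, and a basis is universal if
and only if $\Test$ reduces to it without poles.

\Proof Take a minimal subset of $\Test$ that generates $\Lat$. If its
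members satisfied a linear relation, we could rescale it by a power of
$\eps$ so that all coefficients lie in $R$ and one is a unit. The
corresponding member would then be redundant. The subset is therefore
a basis, and it is universal because it generates $\Lat$. The remaining
statements hold because taking $R$-linear combinations cannot raise
the order of a pole. $\qed$
\medskip

We can thus construct a universal basis as follows,
\begin{enumerate}
\item List the test set of each family that occurs in the process.
\item Generate enough relations to reduce these integrals to some
basis, and eliminate all other integrals from the system.
\item Apply either algorithm of ref.~\cite{DKMWZ} to the remaining
relations.
\end{enumerate}
The output is singularity-free for the test sets, and hence for all
integrals. Note that \eqn{TestSet} bounds the integrals to be reduced,
and not the seeds needed in the second step. If a complete set of
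reduction rules valid at $D=4$ is available, Claim~1(a) allows us to
replace $\Test$ by the integrals those rules leave unreduced.

All these statements, and their proofs, hold around any other integer
dimension $D_0$ if the number 3 in \eqn{Parameters} is replaced by
$D_0-1$.

\subsection{Optimal Inclusion of Finite Integrals}
\label{ExchangeSection}

Let $F_1,\ldots,F_q\in\Lat$ be integrals that we would like to have in
the basis, such as the locally finite integrals of ref.~\cite{GKNT}.
Reduce them to a universal basis $M_1,\ldots,M_B$,
\begin{equation}
F_i=\sum_{k=1}^B C_{ik}M_k\,,\qquad C_{ik}\in R\,.
\end{equation}
We apply complete pivoting to $C$, which is the textbook way of
finding its Smith normal form over $R$,
\begin{enumerate}
\item Set $m=1$, and mark all rows and columns as unused.
\item\label{PivotStep} Among the nonzero entries in unused rows and
columns, choose one that vanishes to the lowest order at $\eps=0$.
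Call this order $a_m$, the row $i_m$, and the column $k_m$. Stop if
there is no such entry.
\item Mark this row and column as used. Subtract multiples of row
$i_m$ from the unused rows to remove their entries in column $k_m$.
\item Let $\Bas_m$ be the set obtained from the universal basis by
replacing $M_{k_1},\ldots,M_{k_m}$ with the original integrals
$F_{i_1},\ldots,F_{i_m}$.
\item Increase $m$ by one, and return to step~\ref{PivotStep}.
\end{enumerate}
The number of pivots is the number of linearly independent $F_i$.

\Claim{3} The orders satisfy $a_1\le a_2\le\cdots$, and $\Bas_m$ is a
basis of depth $a_m$. Every basis that contains $m$ of the $F_i$, or
$m$ $R$-linear combinations of them, has depth at least $a_m$.
\medskip

We prove this in Appendix~\ref{ExchangeAppendix}. It provides the
criterion sought in ref.~\cite{DKMWZ}. If poles up to $1/\eps^p$ are
acceptable, then the largest number of the $F_i$ that a basis can
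contain is
\begin{equation}
\#\{m\ :\ a_m\le p\}\,.
\label{Criterion}
\end{equation}
A single run gives an optimal basis for every $p$, and the $a_m$ do not
depend on any choice made along the way. In particular, $F_i$ belongs
to some universal basis consisting of elements of $\Lat$ exactly when
its row of $C$ is nonzero at $\eps=0$. If an amplitude has an overall
factor of $\eps^p$ in the basis $M_k$, its coefficients remain
nonsingular in every $\Bas_m$ with $a_m\le p$.

\section{Examples}
\label{ExamplesSection}

\subsection{Massless Sunrise at Any Loop Order}
\label{SunriseSection}

The $L$-loop sunrise has $L+1$ massless lines joining two vertices. We
take Euclidean kinematics with $k^2=1$ and the measure
$d^D\ell_i/\pi^{D/2}$, and impose all linear relations that hold among
the integrals. With $t$ doubled lines and no numerator, the integral is
\begin{equation}
S_t=\frac{\Gamma(-\eps)^t\,\Gamma(1-\eps)^{L+1-t}\,
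\Gamma(1+t-L+L\eps)}{\Gamma\bigl(L+1-t-(L+1)\eps\bigr)}\,.
\end{equation}
For $t\le L-1$ it has a pole of order exactly $t+1$.

\Claim{4} Every integral in this family is $S_0$ times a rational
function of $\eps$. An integral with $d$ dots and any numerator has a
pole of order at most $\min(d+1,L)$.
\medskip

The proof is in Appendix~\ref{SunriseAppendix}. As there is a single
master, an integral of the family is a universal basis exactly when its
pole has the maximal order $L$. Thus $S_{L-1}$ is a universal basis,
and no integral with fewer than $L-1$ dots is one. The usual master
$S_0$ is singularity-free for all integrals without dots, of arbitrary
rank, but its depth is $L-1$.

An input list without doubled propagators, as used in
ref.~\cite{DKMWZ}, therefore cannot certify universality in general,
however high its rank. The example also shows that the number of dots
in any valid test set must grow with the loop order.

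\subsection{Planar and Nonplanar Double Boxes}

Both double-box families have $L=2$, $E=3$, $n=9$, and $J=2$. For any
assignment of masses, the test set is
\begin{equation}
r+d\le11\,,\qquad \rho\le d+5\,.
\label{DoubleBoxSet}
\end{equation}
In the top sector, where $r=7$, the refinement at the end of
Appendix~\ref{BoundAppendix} lowers this to
\begin{equation}
d\le2\,,\qquad \rho\le d+3\,.
\label{DoubleBoxTop}
\end{equation}
DKMWZ obtained bases of eight planar and twelve nonplanar massless
integrals from lists without dots and with rank up to four. By Claim~2,
each family has a universal basis with the same number of elements.
Whether their particular bases are universal is decided by reducing the
set above. We have not carried out this reduction.

Claim~3 applies equally if $\Lat$ is replaced by the $R$-span of a
finite list. For the lists of ref.~\cite{DKMWZ}, the findings reported
there amount to $a_1=a_2=0$ in the planar family. In the nonplanar
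family they found that no finite integral fits into a singularity-free
basis, while five can be included at the price of simple poles. This
amounts to $a_1=\cdots=a_5=1$. They chose which integrals to trade by
inspecting cancellations in the all-plus amplitude. The algorithm of
\sect{ExchangeSection} makes such a trade without reference to an
amplitude, and \eqn{Criterion} determines whether more finite integrals
can be included at the same price.

\section{Conclusions}
\label{ConclusionsSection}

We have shown that spurious poles in $\eps$ can be removed from an
entire family of Feynman integrals by one choice of basis. The basis
consists of ordinary integrals of the family, and both its construction
and its verification involve only the explicit set in \eqn{TestSet}.
Once found, it serves for every calculation that reduces to the family,
including those in which gauge choices, expansions, or derivatives
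raise the indices. The cost of replacing its members with finite
integrals is given exactly by the integers $a_m$.

We do not claim that the bounds in \eqn{TestSet} are optimal. At fixed
multiplicity they allow a number of dots quadratic in $L$, while the
sunrise family forces only linear growth. It would be useful to close
this gap, and to bound the seeds needed to reduce the test set.

\appendix

\section{IBP Identities as Total Derivatives}
\label{BaikovAppendix}

Let $\Alg=R[z_1,\ldots,z_N,z_1^{-1},\ldots,z_P^{-1}]$ be the space of
integrands, and let $V$ be its quotient by the $R$-linear span of the
IBP identities. Then $V/\eps V$ is the space of integrands modulo the
identities at $\eps=0$. We will prove that $V$ is finitely generated
over $R$, and that $\Test$ spans $V/\eps V$.

Write $u_{i\alpha}=\ell_i\cdot k_\alpha$, and let $\lambda_i$ be the
part of $\ell_i$ orthogonal to the external momenta. It lives in
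$\tau=D-E$ dimensions. Define
\begin{equation}
\mu_{ij}=\lambda_i\cdot\lambda_j\,,\quad
h=\det\mu\,,\quad
\partial_{ij}=\frac{1+\delta_{ij}}2\frac{\partial}{\partial\mu_{ij}}\,,
\quad\Delta=\det(\partial_{ij})\,,\quad
X_{ij}=2\sum_k\mu_{ik}\partial_{kj}\,.
\end{equation}
The difference $\mu_{ij}-\ell_i\cdot\ell_j$ is a quadratic form in $u$.
The change of variables between $z$ and $(u,\mu)$ is thus polynomial in
both directions with constant Jacobian, and preserves the space of
total derivatives. Each $\mu_{ij}$ has degree at most two in $z$. Each
$\partial_{ij}$, taken at fixed $u$, is a combination of the
$\partial/\partial z_a$ with constant coefficients.

The IBP identities with $q=k_\alpha$ span the first of the expressions
\begin{equation}
\frac{\partial\phi}{\partial u_{i\alpha}}\,,\qquad
(X_{ij}+\tau\delta_{ij})\,\phi\,,\qquad \phi\in\Alg\,.
\label{IBPForms}
\end{equation}
Since $X_{ij}=\lambda_i\cdot\partial/\partial\lambda_j$, the identities
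with $q=\ell_i$ give the second, modulo the first. We write $V(\tau)$
for the quotient of $\Alg$ by these expressions, so that we can also
consider shifted values of $\tau$.

We need Turnbull's identity~\cite{Turnbull} (see
ref.~\cite{CSS}, Proposition~1.4),
\begin{equation}
2^L\,h\,\Delta=\operatorname{col-det}
\bigl(X_{ij}+(L-j)\,\delta_{ij}\bigr)\,,
\label{TurnbullIdentity}
\end{equation}
where the factors in the determinant are ordered by column. The
$X_{ij}$ generate $GL(L)$, under which $h$ and $\Delta$ scale with
opposite weights. As operators,
\begin{equation}
X_{ij}\,h=h\,(X_{ij}+2\delta_{ij})\,,\qquad
\Delta\,X_{ij}=(X_{ij}+2\delta_{ij})\,\Delta\,.
\label{Commutators}
\end{equation}
Applying \eqn{TurnbullIdentity} to a power of $h$ gives the Cayley
identity,
\begin{equation}
\Delta\,h^s=s\,(s+\tfrac12)\cdots\bigl(s+\tfrac{L-1}2\bigr)\,h^{s-1}\,.
\label{Cayley}
\end{equation}
The operators $h$ and $\Delta$ implement the familiar dimension
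shifts~\cite{DimensionShifts}, whose relation to momentum-space IBP
identities was studied in ref.~\cite{BBKP}. What matters here is when
they can be inverted without dividing by $\eps$.

\Claim{A1} Let $E\ge3$ and $\sigma=(\tau-L-1)/2=-J/2-\eps$. Then
$\phi\mapsto\phi\,h^\sigma$ induces an isomorphism of $R$-modules from
$V$ to
\begin{equation}
H=\Alg[1/h]\,h^\sigma\big/\,\text{total derivatives}\,.
\end{equation}

\Proof By \eqn{Commutators}, multiplication by $h$ defines a map
$V(\tau)\to V(\tau-2)$, and $\Delta$ defines a map in the opposite
direction. In $V(\tau)$ we have $X_{ij}\phi=-\tau\delta_{ij}\phi$ for
every $\phi$. Any product of $X$s applied to $\phi$ can therefore be
replaced by a number, working from the left. Equation
\eqref{TurnbullIdentity} expresses $h\Delta$ through such products, and
$\Delta h=h^{-1}(h\Delta)h$ is the same expression with $X_{ij}$
replaced by $X_{ij}+2\delta_{ij}$. Hence $h\Delta$ on $V(\tau-2)$ and
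$\Delta h$ on $V(\tau)$ both equal multiplication by
\begin{equation}
2^{-L}\prod_{i=0}^{L-1}(2+i-\tau)\,.
\end{equation}
At $\eps=0$ we have $\tau=4-E\le1$, so this is a unit. It remains a
unit when $\tau$ is lowered further. Thus multiplication by $h^k$ is an
isomorphism $V(\tau)\to V(\tau-2k)$ for every $k\ge0$.

Using $2\sum_l\partial_{lj}\mu_{il}=(L+1)\delta_{ij}$, we find
\begin{equation}
2\sum_l\partial_{lj}\bigl(\mu_{il}\,\phi\,h^{\sigma-k}\bigr)
=h^{\sigma-k}\bigl(X_{ij}+(\tau-2k)\delta_{ij}\bigr)\phi\,.
\label{Divergence}
\end{equation}
As $h$ does not depend on $u$, it follows that
$\phi\mapsto\phi\,h^{\sigma-k}$ defines a map $V(\tau-2k)\to H$. These
maps are compatible with the isomorphisms above, and their images
exhaust $H$. The map $V\to H$ is therefore onto.

Now suppose that $\phi\,h^\sigma$ is a sum of total derivatives. A term
$\partial_{pj}(\psi\,h^\sigma)$, with $\psi\in\Alg[1/h]$, is the sum
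over $i$ of the left-hand sides of \eqn{Divergence} with $\phi$
replaced by $\frac12(\mu^{-1})_{pi}\,h^k\psi$. For large $k$ these
functions lie in $\Alg$. Derivatives with respect to $u$ likewise take
the form in \eqn{IBPForms} for large $k$. Hence $h^k\phi$ vanishes in
$V(\tau-2k)$, and so $\phi$ vanishes in $V(\tau)$. $\qed$
\medskip

Families with fewer external momenta can be reduced to this case.

\Claim{A2} Let $E<3$. Enlarge the family by an external unit vector $w$
orthogonal to all the $k_\alpha$, with new ISPs $v_i=\ell_i\cdot w$,
and let $V'$ be the resulting module. There is a surjective $R$-linear
map $V'\to V$ that sends each integral to a combination of integrals
with no larger values of $r+d$ and $\rho-d$.

\Proof Average over the direction of $w$. This is the $\Alg$-linear map
that annihilates odd monomials in $v$ and sets
\begin{equation}
\avg{v_{i_1}\cdots v_{i_{2m}}}_w
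=\frac{\mu_{i_1i_2}\cdots\mu_{i_{2m-1}i_{2m}}+\text{other pairings}}
{\tau(\tau+2)\cdots(\tau+2m-2)}\,.
\label{Average}
\end{equation}
The denominator is a unit, because $\tau\ge2$ at $\eps=0$. The map is
the identity on $\Alg$, and so is onto.

For large integer $D$ this is a true average over a sphere, and it
commutes with $\partial/\partial\ell_i$. The average of
$\partial/\partial\ell_i\cdot(q\phi)$ is then
$\partial/\partial\ell_i\cdot\avg{q\phi}_w$. If $q\ne w$, we have
$\avg{q\phi}_w=q\avg{\phi}_w$. If $q=w$, the same pairing formula with
one open index gives $\avg{w\phi}_w=\sum_j\lambda_j\phi_j$ with
$\phi_j\in\Alg$, and each $\lambda_j$ is a combination of $\ell_j$ and
the $k_\alpha$ with polynomial coefficients. In both cases the result is
an $R$-linear combination of IBP identities of the original family.
These equalities are rational in $D$, so they hold for all $D$.

Finally, \eqn{Average} replaces $2m$ numerator factors $v_i$ by at most
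$2m$ factors $z_a$. Removing the former lowers $\rho-d$ by $2m$. Each of
the latter raises $\rho-d$ by at most one and does not raise $r+d$.
$\qed$
\medskip

Applying this $3-E$ times, we see that finite generation and the
spanning property of $\Test$ both pass from $E=3$ to smaller $E$. In the
next two appendices we therefore take $E\ge3$, so that $N=n$ and
$V\cong H$.

\section{Lifting Four-Dimensional Reductions}
\label{LiftingAppendix}

To control numerators we pass to homogeneous variables. Introduce a
variable $z_0$, and let
$\tilde\mu=z_0^2\,\mu(z_1/z_0,\ldots,z_n/z_0)$ and
$\tilde h=\det\tilde\mu$. The entries of $\tilde\mu$ are homogeneous
quadratic polynomials. Define
\begin{equation}
\Mod=R\bigl[z_0,\ldots,z_n,(z_0z_1\cdots z_P\,\tilde h)^{-1}\bigr]\,
z_0^{2L\eps}\,\tilde h^\sigma\,.
\end{equation}
The factor $z_0^{2L\eps}\tilde h^\sigma$ has degree $-JL$, so $\Mod$ is
graded by the integers. Let $\Psi:\Mod\to H$ extract the part of degree
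$-n-1$ and then set $z_0=1$. This map is onto, since any integrand can
be homogenized to that degree.

The map $\Psi$ annihilates total derivatives in all $n+1$ variables.
This is clear for $z_1,\ldots,z_n$. For $z_0$, we need only consider
$\psi\in\Mod$ of degree $-n$, for which Euler's relation reads
\begin{equation}
z_0\frac{\partial\psi}{\partial z_0}
=-\sum_{a=1}^n\frac{\partial(z_a\psi)}{\partial z_a}\,.
\end{equation}

We use the following theorem, which goes back to Sabbah and
Gyoja~\cite{SabbahGyoja}; in this form it is contained in
Theorem~1.5.1(ii) of ref.~\cite{BVWZ}. Let $f_1,\ldots,f_q$ be nonzero
complex polynomials, not all constant. Consider all polynomials
$b(s_1,\ldots,s_q)$ for which
\begin{equation}
b(s)\,\prod_i f_i^{s_i}=\Op(s)\,\prod_i f_i^{s_i+1}
\label{BernsteinSato}
\end{equation}
holds with some differential operator $\Op(s)$ whose coefficients are
polynomial in $z$ and $s$. Then their common zeros lie in finitely many
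hyperplanes $\sum_i\alpha_is_i=c$, with $\alpha\ne0$ and all
$\alpha_i\ge0$.

The field $\Fld$ is finitely generated, so we may regard it as a
subfield of $\mathbb C$. Equation~\eqref{BernsteinSato} is linear in
$(b,\Op)$. If the $f_i$ have coefficients in $\Fld$, its solutions are
therefore spanned by solutions over $\Fld$, and we may restrict to
those.

\Claim{B} The module $V$ is finitely generated over $R$.

\Proof Take $f=(z_0,\ \tilde h,\ z_1\cdots z_P)$. Let
$\omega_k=\prod_if_i^{s_i}$, evaluated at
\begin{equation}
s=(2L\eps-k,\ \sigma-k,\ -k)\,.
\end{equation}
Every element of $\Mod$ is a polynomial times some $\omega_k$. At
$\eps=0$, each form $\sum_i\alpha_is_i$ tends to $-\infty$ as $k$ grows.
For all $k$ beyond some $k_0$, the point $s$ therefore lies on none of
the hyperplanes, and there is a $b$ for which $b(s)$ is a unit of $R$.
By \eqn{BernsteinSato}, $\omega_k$ is then obtained from $\omega_{k-1}$
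by a differential operator with coefficients in $R[z]$.

Every element of $\Mod$ is thus such an operator applied to
$\omega_{k_0}$. Ordering the derivatives to the left, we see that it
equals a polynomial times $\omega_{k_0}$, up to total derivatives. The
map $\Psi$ keeps only the monomials of one fixed degree in this
polynomial. There are finitely many of them, and their images generate
$H\cong V$. $\qed$
\medskip

Claim~1(a) now follows. If a set of integrals spans $V/\eps V$, then the
quotient $\overline V$ of $V$ by their $R$-span obeys
$\overline V=\eps\overline V$. It is finitely generated over a local
ring, so it vanishes by Nakayama's lemma.

\section{Four-Dimensional Reduction to the Test Set}
\label{BoundAppendix}

We now set $\eps=0$ and prove Claim~1(b). We need the following bound on
Bernstein--Sato polynomials~\cite{Saito} (see also the
survey~\cite{Walther}). For any nonconstant polynomial $g$ in $M\ge2$
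variables, there is an identity $b(s)\,g^s=\Op(s)\,g^{s+1}$ in which all
roots of $b$ lie in the open interval $(-M,0)$. Taking $s=-\kappa-1$, we
obtain
\begin{equation}
g^{-\kappa-1}=\Op_\kappa\,g^{-\kappa}\qquad
\text{for every rational }\kappa\ge M-1\,,
\label{SaitoBound}
\end{equation}
where $\Op_\kappa$ is a differential operator with polynomial
coefficients.

Each inverse power of $h$ costs up to $L$ dots, by \eqn{Cayley}. To avoid
this factor of $L$, we represent $h^{-J/2}$ as a Gaussian integral and
apply \eqn{SaitoBound} to its exponent. (Auxiliary variables are used in
a similar spirit in ref.~\cite{Mustata}.) For a polynomial $Q$ in the
entries of a symmetric matrix, define
\begin{equation}
W_Q(\mu)=Q(\partial_{ij})\,(\det\mu)^{-J/2}\,.
\end{equation}

\Claim{C} Let $\mu(x)$ be a symmetric $L\times L$ matrix of polynomials
in $m\ge1$ variables, with $h(x)=\det\mu(x)$ not identically zero, and
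let $J\ge L$. Modulo total derivatives in $x$, the space
$\Fld[x,1/h]\,h^{-J/2}$ is spanned by the functions $p(x)\,W_Q(\mu(x))$,
where $p$ is a monomial and $Q$ is homogeneous of degree
\begin{equation}
\beta=m-1+\bigl\lceil\tfrac12JL\bigr\rceil\,.
\end{equation}

\Proof Let $y$ be an $L\times J$ matrix of new variables, and put
$Y=yy^T$ and $g=\operatorname{tr}(\mu(x)Y)$. For a polynomial $p(x,y)$,
define
\begin{equation}
\avg p=\pi^{-JL/2}\int d^{JL}y\ p\,e^{-g}\,.
\end{equation}
By Wick's theorem, this is $h^{-J/2}$ times a polynomial in $x$ and in
the entries of $\mu^{-1}$. We take that expression as the definition.
The identities used below hold for positive-definite $\mu$, where the
integral converges, and hence hold identically.

Let $\mathcal G$ be the span of the functions $p\,g^{-\kappa}$ with
$\kappa\in JL/2+\mathbb Z$. For $p$ homogeneous in $y$, set
\begin{equation}
\Phi(p\,g^{-\kappa})=
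\begin{cases}
\dfrac{\Gamma(JL/2)}{\Gamma(\kappa)}\,\avg p\,,&\deg_yp=2\kappa-JL\,,\\[2mm]
0\,,&\text{otherwise.}
\end{cases}
\end{equation}
In the first case $\kappa\ge JL/2$, so the prefactor is a nonzero
rational number. Rescaling $y$ shows that $\avg{gp}=\kappa\avg p$ in
this case. Thus $\Phi$ gives the same value on $p\,g^{-\kappa}$ and
$(gp)\,g^{-\kappa-1}$, and is well defined on $\mathcal G$.

For any derivative $\partial$, we have
$\partial(p\,g^{-\kappa})=(\partial p)\,g^{-\kappa}
-\kappa\,p\,(\partial g)\,g^{-\kappa-1}$. The degree condition is the
same for both terms. When it holds, the image under $\Phi$ is
\begin{equation}
\frac{\Gamma(JL/2)}{\Gamma(\kappa)}\,\avg{\partial p-p\,\partial g}\,.
\end{equation}
The average vanishes for a $y$ derivative, and equals $\partial\avg p$
for an $x$ derivative. Hence $\Phi$ annihilates $y$ derivatives and
commutes with $x$ derivatives.

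For $Q$ homogeneous, $\avg{Q(Y)}=(-1)^{\deg Q}\,W_Q(\mu(x))$. Taking
$Q=\det^k$ and using \eqn{Cayley} gives a multiple of $h^{-J/2-k}$,
which is nonzero because $J\ge L$. Thus $\Phi$ maps $\mathcal G$ onto
$\Fld[x,1/h]\,h^{-J/2}$.

The polynomial $g$ has $M=m+JL\ge2$ variables, and
$\kappa_0=\beta+JL/2$ obeys $\kappa_0\ge M-1$. By \eqn{SaitoBound},
every element of $\mathcal G$ is a differential operator applied to
$g^{-\kappa_0}$. It therefore equals $p(x,y)\,g^{-\kappa_0}$ up to total
derivatives in $x$ and $y$. Applying $\Phi$, we find that the space in
the claim is spanned, modulo total derivatives, by the $\avg p$ with
$\deg_yp=2\beta$.

Finally, $g$ is invariant under $O(J)$ acting on the columns of $y$, so
we may replace $p$ by its average over this group. By the first
fundamental theorem for the orthogonal group~\cite{Weyl}, this average
is a polynomial in $x$ and $Y$, of degree $\beta$ in $Y$. Its Gaussian
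integral is a combination of the stated functions. $\qed$

\medskip\noindent{\bf Proof of Claim 1(b)}\
For $S\subseteq\{0,1,\ldots,P\}$, write $z_S=\prod_{a\in S}z_a$ and
\begin{equation}
\Mod_S=\Fld\bigl[z_0,\ldots,z_n,1/z_S,1/\tilde h\bigr]\,
\tilde h^{-J/2}\,.
\end{equation}
The largest of these spaces is $\Mod/\eps\Mod$. We find a spanning set
for each $\Mod_S$ modulo total derivatives and modulo the $\Mod_T$ with
$T\subsetneq S$. By induction on $|S|$, these sets together span
$\Mod/\eps\Mod$ modulo total derivatives. Their images under $\Psi$ then
span $H/\eps H\cong V/\eps V$.

\textit{Restriction to a cut.} For $a\in S$, $i\ge1$, and
$\phi\in\Mod_{S\setminus\{a\}}$, we have
\begin{equation}
\frac{\phi}{z_a^{i+1}}=\frac1{i\,z_a^i}\frac{\partial\phi}{\partial z_a}
-\frac{\partial}{\partial z_a}\Bigl(\frac{\phi}{i\,z_a^i}\Bigr)\,.
\end{equation}
Repeating this step, we bring every element of $\Mod_S$ to the form
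$\phi/z_S$ with $\phi\in\Mod_\emptyset$. If $\phi\in z_a\Mod_\emptyset$
for some $a\in S$, then $\phi/z_S$ lies in $\Mod_{S\setminus\{a\}}$.
Only the class of $\phi$ in
\begin{equation}
\Mod_\emptyset\Big/\sum_{a\in S}z_a\,\Mod_\emptyset
=\Fld[x,1/h_S]\,h_S^{-J/2}
\end{equation}
therefore matters. Here $x$ denotes the $m=n+1-|S|$ variables outside
$S$, and $h_S$ is $\tilde h$ with the variables in $S$ set to zero. If
$h_S$ vanishes identically, as it does when $m=0$, the quotient is zero
and there is nothing to span.

Otherwise we apply Claim~C, noting that $J\ge L$ by \eqn{Parameters}.
Derivatives in $x$ commute with the restriction and with multiplication
by $1/z_S$. We obtain the spanning set
\begin{equation}
\frac{p(x)}{z_S}\,W_Q(\tilde\mu)\,,\qquad
\deg Q=\beta=n-|S|+\bigl\lceil\tfrac12JL\bigr\rceil\,,
\label{Generators}
\end{equation}
where $p$ runs over monomials in $x$.

\textit{Counting indices.} The function $W_Q(\tilde\mu)$ is homogeneous
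of degree $-JL-2\beta$. The map $\Psi$ therefore annihilates
\eqref{Generators} unless
\begin{equation}
\deg p=|S|+JL+2\beta-n-1\,.
\end{equation}
Set $z_0=1$, and integrate the $\beta$ derivatives in $W_Q$ by parts.
This gives $\phi\,h^{-J/2}$ with
\begin{equation}
\phi=(-1)^\beta\,Q(\partial_{ij})\Bigl(\frac{p}{z_S}\Big|_{z_0=1}\Bigr)\,.
\end{equation}
Under the isomorphism of Claim~A1, this is the class of the ordinary
integrand $\phi$.

The $\partial_{ij}$ have constant coefficients in the variables $z_a$,
and $p$ contains no variable from $S$. Each derivative thus either adds
one dot or lowers the degree of the numerator by one. A term of $\phi$
with $d$ dots consequently has $d\le\beta$ and
$\rho\le\deg p-(\beta-d)$. That is,
\begin{equation}
r\le|S|\,,\qquad d\le\beta\,,\qquad
\rho\le d+|S|+\beta+JL-n-1\,.
\label{SectorBounds}
\end{equation}
Inserting $|S|+\beta=n+\lceil JL/2\rceil$ gives the two inequalities in
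\eqn{TestSet}. $\qed$
\medskip

On a cut with few variables, it is better to apply \eqn{SaitoBound}
directly to $h_S$. For $m\ge2$, this shows that polynomials times
$h_S^{-J/2-k}$ suffice, with $k=\max(0,\lceil m-1-J/2\rceil)$. By
\eqn{Cayley}, these are again of the form $p\,W_Q$, now with
$Q=\det^k$. For such a cut we may therefore use \eqn{SectorBounds} with
$\beta=Lk$. The top sector of a double box arises from $|S|=7$, where
$\beta=2$, and from $|S|=8$ with $0\in S$, where $\beta=0$. This gives
\eqn{DoubleBoxTop}.

\section{Optimality of the Pivoting Algorithm}
\label{ExchangeAppendix}

\noindent{\bf Proof of Claim 3}\
Each pivot has the lowest order among the remaining entries. The
multipliers in the elimination therefore lie in $R$, and the remaining
entries keep order at least $a_m$. This shows that $a_m\le a_{m+1}$.

When row $i_m$ is chosen, it represents an integral $\eps^{a_m}U_m$ with
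$U_m\in\Lat$. In $U_m$, the coefficient of $M_{k_m}$ is a unit, and
those of $M_{k_1},\ldots,M_{k_{m-1}}$ vanish. Hence $U_1,\ldots,U_m$,
together with the $M_k$ not yet replaced, form a basis of $\Lat$ over
$R$. The row operations are triangular with unit diagonal, so
$F_{i_1},\ldots,F_{i_m}$ have the same $R$-span as
$\eps^{a_1}U_1,\ldots,\eps^{a_m}U_m$. It follows that $\Bas_m$ is a
basis whose $R$-span contains $\eps^{a_m}\Lat$. Its depth is at most
$a_m$.

For the converse, let a basis contain $G_1,\ldots,G_m$, each an
$R$-linear combination of the $F_i$. When the algorithm stops, all
unused rows vanish. Each $G_l$ is thus an $R$-linear combination of the
$\eps^{a_i}U_i$, with $i$ running over all pivots. Requiring the
components of $\sum_l\gamma_lG_l$ along $U_1,\ldots,U_{m-1}$ to vanish
imposes $m-1$ linear conditions on $m$ unknowns. Choose a nonzero
solution, scaled so that all $\gamma_l$ lie in $R$ and one is a unit.
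Because $a_i\ge a_m$ for $i\ge m$, we have
\begin{equation}
\eps^{-a_m}\sum_{l=1}^m\gamma_l\,G_l\in\Lat\,.
\end{equation}
In the given basis, this element has a coefficient with a pole of order
$a_m$. It is an $R$-linear combination of the $I_\nu$, so the reduction
of some $I_\nu$ has a pole of at least that order. $\qed$

\section{Poles of Massless Sunrise Integrals}
\label{SunriseAppendix}

\noindent{\bf Proof of Claim 4}\
An integral with a missing line is scaleless, so we take all
$\nu_i\ge1$. It suffices to consider numerators homogeneous in the line
momenta. Shift the index of line $i$ to $\nu_i+\eta_i$, and write
$\eps_i=\eps+\eta_i$. In position space, this line is proportional to
\begin{equation}
\frac{\Gamma(2-\nu_i-\eps_i)}{\Gamma(\nu_i+\eta_i)}\,
(x^2)^{\nu_i-2+\eps_i}\,,
\label{PositionLine}
\end{equation}
and the numerator acts through derivatives. The product of all lines is
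a scalar of definite degree, and so a multiple of
$(x^2)^{-m+\sum_i\eps_i}$ for an integer $m$. Its Fourier transform at
$k^2=1$ is
\begin{equation}
T=p(\eps,\eps_i)\,
\frac{\Gamma\bigl(2-m-\eps+\sum_i\eps_i\bigr)}
{\Gamma\bigl(m-\sum_i\eps_i\bigr)}
\prod_{i=1}^{L+1}\frac{\Gamma(2-\nu_i-\eps_i)}{\Gamma(\nu_i+\eta_i)}\,,
\end{equation}
with $p$ a polynomial. At $\eta_i=0$, the ratio $T/S_0$ is rational in
$\eps$. Each dotted line supplies at most one pole, and the first gamma
function at most one more. The order of the pole is thus at most $d+1$.

To obtain the bound $L$, consider
\begin{equation}
Z=\eps_1\cdots\eps_{L+1}\,\Bigl(\sum_i\eps_i-\eps\Bigr)\,T\,,
\end{equation}
which is holomorphic near the origin in $(\eps,\eps_1,\ldots,\eps_{L+1})$.
Fix a line $l$, and restrict to the plane on which $\eps_i=0$ for all
$i\ne l$. This replaces the other lines by the residues of
\eqn{PositionLine}, which are polynomials in $x$. The Fourier transform
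is then a momentum derivative of the single remaining propagator with
its numerator, which has no pole in $\eps$ or $\eps_l$. On this plane,
$Z$ is therefore divisible by $\eps_l(\eps_l-\eps)$. As $l$ varies, the
planes span all directions, so $Z$ and its first derivatives vanish at
the origin. Setting all $\eps_i=\eps$ gives $T=Z/(L\,\eps^{L+2})$, which
has a pole of order at most $L$. $\qed$

\end{document}
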